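\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\sect}[1]{\bigskip\noindent\underline{\S}#1.\ }
\newcommand{\kb}{\bar k}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rv}{\rho^\vee}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large Instability over imperfect fields}
\bigskip

Let $G$ be a connected reductive group over a field $k$, and let $V$ be a representation of $G$ defined over $k$. A non-zero vector $v$ is unstable when the closure of its orbit, taken over an algebraic closure $\kb$, contains the origin. To such a vector Kempf \cite{K0,K} and Rousseau \cite{Ro} attached a class $\Lambda_v$ of one-parameter subgroups, those which drive $v$ to the origin fastest, and a parabolic subgroup $P_v$. If $v$ is $k$-rational and $k$ is perfect, then $P_v$ and some member of $\Lambda_v$ are defined over $k$ \cite[Theorem 7]{K0}.

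This fails when $k$ is imperfect of characteristic $p$. If $\theta\in k$ is not a $p$-th power, the binary form $x^p-\theta y^p$ is unstable for $\SL_2$, and $P_v$ is the stabilizer of its root. In general $P_v$ is defined over $k^{1/p^e}$ for some $e$, and one asks how large $e$ must be. The \emph{height} of $V$ is the largest value of $\sum_{\alpha>0}\la\chi,\alpha^\vee\ra$ on the weights $\chi$ of $V$. Ilangovan, Mehta and Parameswaran \cite{IMP} showed that $e=0$ will do when the height is less than $p$; see also \cite{BP}. For arbitrary height, Coiai and Holla \cite{CH} proved that there is an $e$ depending only on the representation. Explicit values were found by Gurjar and Mehta \cite{GM} and by Li \cite{Li}. Li's value, for $\GL_n$, is $\dim V\cdot\log_p d$, where $d$ bounds the degrees of the matrix coefficients. Hesselink \cite{He} optimizes among the one-parameter subgroups defined over $k$, which is a different question.

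We find the exact answer in terms of the height and the rank. If $G$ has semisimple rank at most $r\geq1$ and $V$ has height at most $h\geq 2$, then $P_v$ and a member of $\Lambda_v$ are defined over $k^{1/p^e}$ for
\[
e=\lfloor\log_p h\rfloor+(r-1)\lfloor\log_p(h-1)\rfloor .
\]
For every $r$ and $h$, and over every imperfect field, no smaller $e$ works, even if one asks only for some one-parameter subgroup driving $v$ to the origin. This is Theorem~\ref{main}. It contains the perfect case and the case of low height, and the dimension of $V$ plays no part in it. The groups which attain the bound are products of copies of $\SL_2$ with $\Gm$. For $\GL_n\times\Gm$ we show that it is attained up to a constant depending only on $n$. We do not determine the exact value for each root system separately.

The interest of the question comes from the work of Ramanan and Ramanathan \cite{RR} on principal bundles, where each $p$-th root costs one pull-back by the Frobenius morphism $F$. The bound above would call for about $r\log_p h$ pull-backs. Here, however, the rank can be removed. We prove that \emph{if $F^{a*}E$ is semistable and $V$ has height less than $p^{a+1}$, then $E(V)$ is semistable}, provided as usual that the connected centre of $G$ acts by scalars. The bound on the height is best possible for every $a$. The case $a=0$ is the theorem of \cite{IMP}, and for $a>0$ the statement sharpens the bounds of \cite{CH,GM,Li}. Estimates of another kind, which depend on the base variety, are due to Langer \cite{La}.

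The first section adapts arguments of \cite{K0} and \cite{RR}. The idea that inseparability is measured by nilpotent deformations of the flag also goes back to \cite{RR} and \cite{CH}. The new step is Lemma~\ref{key}, which compares the orders to which the different members of the flag move. For bundles we replace the sphere of one-parameter subgroups of given length by a polytope. Non-Euclidean measures of instability have been used for other purposes, for instance in \cite{De} and \cite{DSW}.

\sect{1} From now on $k$ has characteristic $p>0$. Points, subspaces and subgroups are taken over $\kb$ unless a field of definition is named. By a \emph{cocharacter} we mean a formal quotient of a one-parameter subgroup by a positive integer, so that the cocharacters of a torus form a vector space over $\mathbb Q$. We fix a length function defined over $k$, as in \cite[\S4]{K0}. Thus $\|\lambda\|$ is invariant under conjugation and under $\Aut(\kb/k)$, and $\|\lambda\|^2$ is a positive definite rational quadratic form on the cocharacters of each maximal torus.

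A cocharacter $\lambda$ gives a grading $V=\bigoplus V_\nu$ and a filtration $V_{\geq\nu}$, indexed by rational numbers. The filtration is stable under the parabolic subgroup $P(\lambda)$. We write $L(\lambda)$ for the centralizer of $\lambda$ and $U^-(\lambda)$ for the unipotent radical of $P(-\lambda)$.

It will be necessary to treat subspaces as well as vectors. For a non-zero subspace $W$ of $V$, let $\gr_\lambda W$ be the sum of the images of the spaces $W\cap V_{\geq\nu}$ in the $V_\nu$. Call a basis $w_1,\dots,w_d$ of $W$ \emph{adapted} if $w_i\in V_{\geq\nu_i}$ and the components $w_i^0\in V_{\nu_i}$ of the $w_i$ form a basis of $\gr_\lambda W$. Put $m(W,\lambda)=\sum\nu_i$. This is the least weight of $\lambda$ occurring in $w_1\wedge\dots\wedge w_d$, and the component of that weight is $w_1^0\wedge\dots\wedge w_d^0$. When $W$ is the line through $v$ it is Kempf's $m(v,\lambda)$.

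The number $m(W,\lambda)$ does not change when $\lambda$ is conjugated by an element of $P(\lambda)$. On the cocharacters of a maximal torus it is the minimum of a set of weights of $\bigwedge^dV$. If $\lambda$ and $\mu$ lie in one torus, it follows that
\begin{equation}\label{perturb}
m(W,\lambda+\epsilon\mu)=m(W,\lambda)+\epsilon\, m(\gr_\lambda W,\mu)\qquad\text{for small rational }\epsilon>0 .
\end{equation}

A \emph{problem} consists of non-zero subspaces $W_1,\dots,W_l$ of $V$, rational numbers $m_1,\dots,m_l$, and a set $D$ of cocharacters. We require that $D$ be stable under conjugation, and that its intersection with a maximal torus be given by finitely many weak linear inequalities with rational coefficients. A cocharacter $\lambda$ is \emph{admissible} if $\lambda\in D$ and $m(W_j,\lambda)\geq m_j$ for all $j$. We always assume that there is one. An admissible cocharacter of least length is \emph{optimal}. The problem is \emph{defined over $k$} if the $W_j$ are, and $D$ is stable under $\Aut(\kb/k)$.

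For an unstable vector $v$, take $W_1=\kb v$ and $m_1=1$, and let $D$ contain all cocharacters. The members of $\Lambda_v$ are then the indivisible one-parameter subgroups which are positive multiples of optimal cocharacters.

\begin{lemma}\label{unique}
(a) Optimal cocharacters exist, and they all have the same parabolic subgroup $P$.

(b) Each maximal torus of $P$ contains exactly one of them.

(c) Let the problem be defined over $k$, and let $k'$ be a purely inseparable extension of $k$. If $P$ is defined over the separable closure $k'_s$, then $P$ and some optimal cocharacter are defined over $k'$.
\end{lemma}

\begin{proof}
The admissible cocharacters of a maximal torus form a rational convex polyhedron. If it is not empty, it has a unique point nearest the origin, and that point is rational. When the tori are all conjugated to a fixed one, only finitely many polyhedra appear. So optimal cocharacters exist, and a maximal torus contains at most one.

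If $\lambda$ is optimal, so are its conjugates under $P(\lambda)$, and every maximal torus of $P(\lambda)$ contains such a conjugate. If $\lambda'$ is also optimal, take a maximal torus in $P(\lambda)\cap P(\lambda')$. The conjugates of $\lambda$ and $\lambda'$ in it coincide, so $P(\lambda)=P(\lambda')$. This gives (a) and (b).

In (c), the group $\Aut(\kb/k)=\operatorname{Gal}(k'_s/k')$ permutes the optimal cocharacters. It therefore fixes $P$, which descends to $k'$. Then $P$ has a maximal torus defined over $k'$ \cite[18.2]{Bo}, and this torus splits over $k'_s$. Its optimal cocharacter is fixed by the Galois group, by (b).
\end{proof}

The next lemma is a form of Proposition 1.9 of \cite{RR}.

\begin{lemma}\label{rigid}
If $\lambda$ is optimal, the identity is the only element of $U^-(\lambda)(\kb)$ which maps every $\gr_\lambda W_j$ to itself.
\end{lemma}

\begin{proof}
Form a second problem by replacing each $W_j$ with $\gr_\lambda W_j$. The cocharacter $\lambda$ is admissible for it. Let $P'$ be its parabolic subgroup. An element of $G$ which preserves all the $\gr_\lambda W_j$ normalizes $P'$, and so lies in $P'$. In particular $\lambda$ lies in a maximal torus of $P'$. Let $\mu$ be the cocharacter of this torus which is optimal for the second problem.

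By \eqref{perturb} and the convexity of $D$, the cocharacter $(\lambda+\epsilon\mu)/(1+\epsilon)$ is admissible for the first problem when $\epsilon$ is small. Hence $(1+\epsilon)\|\lambda\|\leq\|\lambda\|+\epsilon\|\mu\|$, that is, $\|\lambda\|\leq\|\mu\|$. So $\lambda$ is optimal for the second problem, and $P'=P(\lambda)$. This group meets $U^-(\lambda)$ only in the identity.
\end{proof}

\sect{2} In this section and the next, $k$ is separably closed, so that $\kb$ is the union of the fields $k^{1/p^e}$. If $z$ is a $\kb$-point of a $k$-variety, its \emph{exponent} $e(z)$ is the least $e\geq0$ such that $z$ is rational over $k^{1/p^e}$. We convert exponents into orders of contact.

\begin{lemma}\label{taylor}
Let finitely many $\kb$-points $z$ of $k$-varieties be given, and let $N\geq1$ be at least as large as their exponents. Put $R=\kb[t]/(t^{p^N})$. There are a field $k\subset k_1\subset\kb$ over which these points are rational, and a homomorphism of $k$-algebras $\varphi:k_1\to R$, such that

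(a) $\varphi(x)\equiv x \pmod t$ for all $x\in k_1$, and

(b) for each given $z$, the largest $n\leq p^N$ with $\varphi(z)\equiv z\pmod{t^n}$ is $p^{N-e(z)}$.
\end{lemma}

\begin{proof}
By taking coordinates on affine open sets defined over $k$, we may assume that the $z$ are elements of $\kb$. Consider the $p^N$-th roots of the members of a $p$-basis of $k$. The monomials in these roots, with each exponent less than $p^N$, form a basis of $k^{1/p^N}$ over $k$. Those in which each exponent is divisible by $p^{N-e}$ form a basis of $k^{1/p^e}$.

Let $\theta_1,\dots,\theta_u$ be finitely many of the roots, enough to express all the $z$, and put $k_1=k(\theta_1,\dots,\theta_u)$. For any $\xi_1,\dots,\xi_u$ in $\kb$ we have $(\theta_j+\xi_jt)^{p^N}=\theta_j^{p^N}$ in $R$. So $\varphi(\theta_j)=\theta_j+\xi_jt$ defines a homomorphism satisfying (a).

If $e(z)=0$, then $\varphi(z)=z$. If $e(z)=e>0$, put $n=p^{N-e}$. Then $z=f(\theta_1^n,\dots,\theta_u^n)$ for a polynomial $f$ over $k$, of degree less than $p^e$ in each variable, whose partial derivatives are not all zero. We have
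\[
\varphi(z)\equiv z+t^n\sum_j\xi_j^n\,(\partial_jf)(\theta_1^n,\dots,\theta_u^n)\pmod{t^{n+1}} .
\]
The monomials are linearly independent over $k$, so the coefficient of $t^n$ is a non-zero polynomial in the $\xi_j$. Choose the $\xi_j$ so that none of these finitely many polynomials vanishes.
\end{proof}

\sect{3} Fix a maximal torus $T$ and a Borel subgroup containing it, both defined over $k$. Let $\Delta$ be the set of simple roots and $\rv$ half the sum of the positive coroots, so that $\la\alpha,\rv\ra=1$ for $\alpha\in\Delta$. Let $h$ be a positive integer not less than the height of $V$. The set of weights of $V$ is stable under the Weyl group, whose longest element sends $\rv$ to $-\rv$. Hence
\begin{equation}\label{ht}
-h/2\leq\la\chi,\rv\ra\leq h/2\qquad\text{for every weight }\chi\text{ of }V .
\end{equation}
For $\alpha\in\Delta$, let $P_\alpha$ be the standard maximal parabolic subgroup whose Levi factor has simple roots $\Delta\setminus\{\alpha\}$.

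Take a problem defined over $k$, and write an optimal cocharacter as $g\lambda g^{-1}$, with $g\in G(\kb)$ and $\lambda$ a dominant cocharacter of $T$. Let $\Sigma$ be the set of $\alpha\in\Delta$ with $\la\alpha,\lambda\ra>0$. The maximal parabolic subgroups containing $P$ are the $gP_\alpha g^{-1}$ for $\alpha\in\Sigma$, and $P$ is their intersection. Let $e_\alpha$ be the exponent of the point $gP_\alpha$ of $G/P_\alpha$. It is the least $e$ such that $gP_\alpha g^{-1}$ is defined over $k^{1/p^e}$. Both of our main results rest on the following estimate.

\begin{lemma}\label{key}
Let $e\geq0$ be an integer such that $J=\{\alpha\in\Sigma\mid e_\alpha>e\}$ is not empty. Then there are weights $\chi,\chi'$ of $V$ whose difference $\delta=\chi-\chi'$ has the following properties.

(a) $\delta=\sum_{\alpha\in\Delta}\delta_\alpha\alpha$, where the $\delta_\alpha$ are non-negative integers and $\delta_\alpha=0$ for $\alpha\in\Sigma\setminus J$.

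(b) $p^{e_\alpha-e}\la\alpha,\lambda\ra\leq\la\delta,\lambda\ra$ for every $\alpha\in J$.

(c) If all the $W_j$ are lines, $e>0$ and $\sum\delta_\alpha=h$, then the inequalities in (b) are strict.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{taylor} to the point $g$ and the points $gP_\alpha$. The element $\varphi(g)^{-1}g$ of $G(R)$ is the identity modulo $t$, so it lies in the open cell. Write
\[
\varphi(g)^{-1}g=y\,u,\qquad y\in P(\lambda)(R),\quad u\in U^-(\lambda)(R),\quad y\equiv u\equiv1\pmod t .
\]
Let $\Psi$ be the set of roots $\beta$ with $\la\beta,\lambda\ra>0$, in some fixed order. In terms of the root subgroups, $u=\prod_{\beta\in\Psi}u_{-\beta}(x_\beta)$ with $x_\beta\in tR$. We regard elements of $R$ as polynomials of degree less than $p^N$, and write $\ord$ for the order of vanishing at $t=0$.

For $\alpha\in\Sigma$ we have $\varphi(gP_\alpha)=gu^{-1}P_\alpha$. The subgroup scheme $U^-(\lambda)\cap P_\alpha$ is defined by the vanishing of the coordinates $x_\beta$ for which $\beta$ involves $\alpha$. By Lemma~\ref{taylor}(b), these $x_\beta$ are all divisible by $t^{p^{N-e_\alpha}}$, and if $e_\alpha>0$ one of them has order exactly $p^{N-e_\alpha}$.

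Put $n=p^{N-e}$, and let $\Psi_J$ consist of the $\beta\in\Psi$ which involve no member of $\Sigma\setminus J$. Then $\ord x_\beta\geq n$ for $\beta\notin\Psi_J$. So $u$ is congruent modulo $t^n$ to
\[
u_J=\prod_{\beta\in\Psi_J}u_{-\beta}(x_\beta)\in G(\kb[t]).
\]
Let $c$ be the least value of $\ord(x_\beta)/\la\beta,\lambda\ra$ for $\beta\in\Psi_J$. If $\alpha\in J$, some $\beta$ involving $\alpha$ has $\ord x_\beta=p^{N-e_\alpha}<n$, and this $\beta$ must belong to $\Psi_J$. Hence $c$ is finite and positive, and
\begin{equation}\label{upper}
c\,\la\alpha,\lambda\ra\leq p^{N-e_\alpha}\qquad\text{for }\alpha\in J .
\end{equation}

Let $\bar x_\beta$ be the coefficient of $t^{c\la\beta,\lambda\ra}$ in $x_\beta$, understood to be zero if the exponent is not an integer. Put $\bar u=\prod_{\beta\in\Psi_J}u_{-\beta}(\bar x_\beta)$. By the choice of $c$, this is an element of $U^-(\lambda)(\kb)$ different from the identity. The block of $\prod u_{-\beta}(x_\beta)$ which maps the weight space $V_\chi$ to $V_{\chi'}$ is a combination, with constant coefficients, of monomials $\prod x_\beta^{n_\beta}$ with $\sum n_\beta\beta=\chi-\chi'$. Therefore
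\begin{itemize}
\item[$(*)$] the block of $u_J$ from $V_\chi$ to $V_{\chi'}$ has order at least $c\la\chi-\chi',\lambda\ra$, and the coefficient of this power of $t$ is the corresponding block of $\bar u$.
\end{itemize}

The cocharacter $\lambda$ is optimal for the subspaces $g^{-1}W_j$. By Lemma~\ref{rigid}, one of them, say $W=g^{-1}W_j$, satisfies $\bar u\gr_\lambda W\neq\gr_\lambda W$. Choose an adapted basis $w_1,\dots,w_d$ of $W$ which is rational over $k_1$. Since $W_j$ is defined over $k$, the vectors $\varphi(gw_i)=\varphi(g)\varphi(w_i)$ form a basis of $W_j\otimes R$, as do the $gw_i$. So $yu$ carries $W\otimes R$ onto the span of the $\varphi(w_i)$. In other words, $u(W\otimes R)$ has the basis $\tilde w_i=y^{-1}\varphi(w_i)$, and
\begin{equation}\label{basis}
\tilde w_i\in V_{\geq\nu_i}\otimes R,\qquad \tilde w_i\equiv w_i\pmod t .
\end{equation}

Choose a complement $M$ to $\gr_\lambda W$ which is graded by $\lambda$, and let $\pi_0:V\to M$ be the projection along $\gr_\lambda W$. Let $\Theta$ be the endomorphism of $V\otimes R$ which is the identity on $M$ and sends $w_i^0$ to $\tilde w_i$. By \eqref{basis}, $\Theta$ preserves the filtration and acts on the graded pieces as the identity modulo $t$. So it is invertible, and its inverse has the same two properties. The map $\pi=\pi_0\Theta^{-1}$ kills $u(W\otimes R)$, preserves the filtration, and agrees with $\pi_0$ modulo $t$ on the graded pieces. In particular
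\[
\pi(u_Jw_i)\equiv0\pmod{t^n}\qquad\text{for all }i .
\]

There are $i$ and $\tau$ such that the component of $\pi_0(\bar uw_i^0)$ in $V_\tau$ is not zero. The component of $\pi(u_Jw_i)$ in $V_\tau$ is a sum of terms, in each of which the part of $w_i$ in some $V_\nu$ with $\nu\geq\nu_i$ is sent by $u_J$ to some $V_{\tau'}$ with $\tau'\leq\tau$, and then by $\pi$ to $V_\tau$. By $(*)$, such a term has order at least $c(\nu-\tau')$. This exceeds $c(\nu_i-\tau)$ unless $\nu=\nu_i$ and $\tau'=\tau$. In the remaining term, the coefficient of $t^{c(\nu_i-\tau)}$ is the non-zero component of $\pi_0(\bar uw_i^0)$. Hence $n\leq c(\nu_i-\tau)$.

Choose a weight $\chi'$ with $\la\chi',\lambda\ra=\tau$ which occurs in $\bar uw_i^0$. There is then a weight $\chi$ occurring in $w_i^0$ such that $\delta=\chi-\chi'$ is a sum of members of $\Psi_J$. This gives (a). As $\la\delta,\lambda\ra=\nu_i-\tau$, we have
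\begin{equation}\label{lower}
p^{N-e}=n\leq c\,\la\delta,\lambda\ra ,
\end{equation}
and (b) follows from \eqref{upper} and \eqref{lower}.

For (c) we must show that \eqref{lower} is strict. We claim first that $\chi'+\gamma$ is not a weight of $V$ for any $\gamma\in\Psi\setminus\Psi_J$. Since $\la\delta,\rv\ra=h$, the weights $\chi$ and $\chi'$ attain the two bounds in \eqref{ht}. So $\chi$ and $-\chi'$ are dominant, and so is $\delta$. If $\delta_\alpha=0$, the inequality $\la\delta,\alpha^\vee\ra\geq0$ forces $\delta_\beta=0$ for every neighbour $\beta$ of $\alpha$ in the Dynkin diagram. Now $\gamma$ involves a member of $\Sigma\setminus J$. By (a), all the coefficients of $\delta$ vanish on the component of the diagram which supports $\gamma$. Hence $\la\delta,\gamma^\vee\ra=0$, and by dominance $\la\chi',\gamma^\vee\ra=0$. The reflection in $\gamma$ therefore sends $\chi'+\gamma$ to $\chi'-\gamma$, which violates \eqref{ht}. This proves the claim.

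In the situation of (c), $W$ is spanned by $w_1$. By \eqref{basis}, $uw_1$ lies in $V_{\geq\nu_1}\otimes R$. As $\tau<\nu_1$, its component in $V_{\chi'}$ is zero in $R$, and hence is zero modulo $t^{n+1}$, because $e>0$. Every monomial by which $u$ differs from $u_J$ contains some $x_\gamma$ with $\gamma\notin\Psi_J$. It has order greater than $n$ unless it is $x_\gamma$ itself, and by the claim this last monomial contributes nothing to $V_{\chi'}$. So the component of $u_Jw_1$ in $V_{\chi'}$ has order greater than $n$. By $(*)$ its order is exactly $c\la\delta,\lambda\ra$.
\end{proof}

\sect{4} We return to an arbitrary field $k$ of characteristic $p$. Let $V$ have height at most $h$, where $h\geq2$, and let $G$ have semisimple rank at most $r$, where $r\geq1$. Put
\[
a=\lfloor\log_ph\rfloor,\qquad b=\lfloor\log_p(h-1)\rfloor .
\]

\begin{theorem}\label{general}
Consider a problem defined over $k$, with parabolic subgroup $P$. Put $b'=b$ if all the $W_j$ are lines, and $b'=a$ otherwise.

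(a) The maximal parabolic subgroups containing $P$ can be numbered so that the $i$-th is defined over $k_s^{1/p^{a+(i-1)b'}}$.

(b) $P$ and some optimal cocharacter are defined over $k^{1/p^{a+(r-1)b'}}$.
\end{theorem}

\begin{proof}
Use the notation of \S3 over $k_s$. Let $0<f_1<f_2<\cdots$ be the distinct positive values of the $e_\alpha$, and put $f_0=0$. Apply Lemma~\ref{key} with $e=f_{i-1}$. Every $\alpha\in J$ has $e_\alpha\geq f_i$. Multiply the inequality (b) of the lemma by $\delta_\alpha$ and sum over $J$. Since $\sum_{\alpha\in J}\delta_\alpha\la\alpha,\lambda\ra=\la\delta,\lambda\ra>0$, we get
\[
p^{f_i-f_{i-1}}\leq\sum_{\alpha\in J}\delta_\alpha\leq\la\delta,\rv\ra\leq h .
\]
If the $W_j$ are lines and $i>1$, part (c) of the lemma shows that one of these inequalities is strict. Thus $f_1\leq a$, and $f_i-f_{i-1}\leq b'$ for $i>1$. The $i$-th smallest of the numbers $e_\alpha$ is zero or is some $f_j$ with $j\leq i$, which gives (a). There are at most $r$ of them. So $P$ is defined over $k_s^{1/p^{a+(r-1)b'}}$, and (b) follows from Lemma~\ref{unique}(c).
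\end{proof}

This also covers the $S$-instability of \cite{K}. There one has a point $x$ of an affine $G$-variety embedded in a representation $V'$, and an equivariant map $f$ to a representation $V''$ whose zero scheme is $S$. The optimal subgroups are those of the problem $m(x,\lambda)\geq0$, $m(f(x),\lambda)\geq1$, and the theorem applies with $V=V'\oplus V''$.

For vectors, the bound is exact.

\begin{theorem}\label{main}
Let $e=a+(r-1)b$.

(a) For every unstable $k$-rational vector $v$ of $V$, the subgroup $P_v$ and some member of $\Lambda_v$ are defined over $k^{1/p^e}$.

(b) Suppose that $k$ is imperfect and $e>0$. Then $\SL_2^r\times\Gm$ has a representation of height $h$ containing an unstable $k$-rational vector which is driven to the origin by no one-parameter subgroup defined over $k^{1/p^{e-1}}$.
\end{theorem}

\begin{proof}
Part (a) is a case of Theorem~\ref{general}(b).

For (b), take $\theta\in k\setminus k^p$ and put $q=p^a$, $q'=p^b$ and $M=q(2q')^r$. Let $A_i=k^2$ be the standard representation of the $i$-th factor $\SL_2$, and let $\zeta$ be the standard character of $\Gm$. An exponent $(q)$ denotes the Frobenius twist which raises coordinates to the $q$-th power. Put
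\[
V=\zeta\ \oplus\ \bigoplus_{i=1}^{r-1}\Hom(A_i^{(q')},A_{i+1})\otimes\zeta\ \oplus\ A_r^{(q)}\otimes\zeta^{-M}\ \oplus\ S^hA_1 .
\]
The summands have heights $0$, $q'+1$, $q$ and $h$, so $V$ has height $h$. Let $v=(1,I,\dots,I,(\theta,1),0)$, where $I$ is the identity matrix.

Let $\lambda$ be a one-parameter subgroup with weight $z$ on $\zeta$ and weights $\pm y_i$ on $A_i$, where $y_i\geq0$. When $y_i>0$, let $\ell_i\subset A_i$ be the line of weight $y_i$. Suppose that $\lambda$ drives $v$ to the origin. The first component gives $z>0$. The component $(\theta,1)$ then gives $y_r>(2q')^rz$ and $\ell_r^{(q)}=[\theta:1]$.

Assume that $y_{i+1}>(2q')^{i+1}z$, with $1\leq i<r$. The $i$-th matrix $I$ sends the part of $A_i^{(q')}$ of weights $\geq\nu$ into the part of $A_{i+1}$ of weights $>\nu-z$. It is surjective, so $-y_{i+1}>-q'y_i-z$, and hence $y_i>y_{i+1}/(2q')>(2q')^iz$. Moreover it sends $\ell_i^{(q')}$ into the part of weights $>-z$, which is $\ell_{i+1}$. By descending induction we obtain $\ell_{i+1}=\ell_i^{(q')}$ for all $i$. Therefore $\ell_1=[\theta^{1/p^e}:1]$, and $\lambda$ is not defined over $k^{1/p^{e-1}}$.

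Finally, $v$ is unstable. It suffices to take these lines $\ell_i$, with $z=1$, $y_{i+1}=q'y_i$ and $y_1$ large.
\end{proof}

The factor $r$ is not caused by the presence of many simple factors. By the next result, the largest exponent needed for $\GL_n\times\Gm$ in height at most $h$ is $(n-1)\log_ph$, up to an error which is bounded as $h$ grows.

\begin{proposition}\label{gl}
Let $k$ be imperfect, $n\geq2$ and $q=p^s>1$. Then $\GL_n\times\Gm$ has a representation of height $(n-1)(q+1)$ containing an unstable $k$-rational vector which is driven to the origin by no one-parameter subgroup defined over $k^{1/p^{(n-1)s-1}}$.
\end{proposition}

\begin{proof}
Let $A$ be the standard representation, with basis $u_1,\dots,u_n$. Regard $\Hom(A^{(q)},A)$ as the space of $q$-semilinear endomorphisms of $A$. Take $\theta\in k\setminus k^p$ and define $\psi$ in this space by
\[
\psi(u_j)=u_{j+1}\quad(j\leq n-2),\qquad\psi(u_{n-1})=\theta u_n,\qquad\psi(u_n)=u_n .
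\]
The kernel of $\psi^j$ has dimension $j$ for $j\leq n-1$, and $\psi$ is not nilpotent. The kernel of $\psi^{n-1}$ is a hyperplane with an equation $\theta^{1/q^{n-1}}x_1+\dots+x_n=0$, so it is not defined over $k^{1/p^{(n-1)s-1}}$.

Put $S=1+q^{-1}+\dots+q^{-(n-2)}$, $M=q^{n-1}$ and $\epsilon=1/M$. Let
\[
V=\zeta\ \oplus\ (A^*\otimes\zeta)^{\oplus n}\ \oplus\ {\det}^{M}\otimes\zeta^{1-MS}\ \oplus\ \Hom(A^{(q)},A),
\]
and let $v$ have as components $1$, a basis of $A^*$, $1$ and $\psi$. A cocharacter which drives $v$ to the origin has positive weight on $\zeta$, and we scale it so that this weight is $1$. If $y_1\geq\dots\geq y_n$ are its weights on $A$, the remaining conditions are
\[
y_1<1,\qquad \textstyle\sum y_j>S-\epsilon,\qquad \psi(A_{\geq\nu})\subset A_{>q\nu}\ \text{ for all }\nu .
\]
They imply that $\psi^j$ kills $A_{\geq q^{-j}}$. Hence $y_{j+1}<q^{-j}$ for $j\leq n-2$, and $y_n\leq0$. The second condition now gives $y_{n-1}>q^{-(n-2)}-\epsilon\geq\epsilon$. So $A_{\geq\epsilon}$ is the kernel of $\psi^{n-1}$, which proves the assertion about fields of definition.

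To see that $v$ is unstable, choose over $\kb$ a basis with $\psi(f_1)=0$, $\psi(f_{j+1})=f_j$ for $j\leq n-2$, and $f_n=u_n$. Give $f_j$ the weight $q^{1-j}-\eta$ for $j<n$, and $f_n$ the weight $-\eta$. The conditions hold for small rational $\eta>0$.
\end{proof}

\sect{5} In these examples the high exponents belong to simple roots on which $\lambda$ is small. We now choose a problem in which such roots can be ignored. From here on, $a\geq0$ is any integer such that $V$ has height less than $p^{a+1}$. Let $Z$ be the connected centre of $G$.

\begin{lemma}\label{polytope}
Let $W\subset V$ be a subspace of dimension $d>0$ defined over $k$. There are a cocharacter $\lambda$, a parabolic subgroup $Q\supset P(\lambda)$ and a dominant character $\chi$ of $Q$ with the following properties.

(a) $P(\lambda)$ is defined over $k^{1/p^e}$ for some $e$, and $Q$ is defined over $k^{1/p^a}$.

(b) Let $m=m(W,\lambda)$, and let $w^0\in(\bigwedge^dV)_m$ span $\bigwedge^d\gr_\lambda W$. There is a homogeneous polynomial $f$ of positive degree on $(\bigwedge^dV)_m$ such that $f(w^0)\neq0$ and $f(lx)=\chi(l)f(x)$ for all $l\in L(\lambda)$.
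\end{lemma}

\begin{proof}
Use the notation of \S3 over $k_s$, with $h=p^{a+1}-1$. For $\alpha\in\Delta$, let $\omega_\alpha$ be a character of $P_\alpha$ which is trivial on $Z$ and is a positive multiple of the fundamental weight. Consider the cocharacters $y$ of $T$, in the span of the coroots, which satisfy
\begin{equation}\label{D}
\la\omega,y\ra\leq\la\omega_\alpha,\rv\ra\quad\text{for all }\alpha\in\Delta\text{ and all Weyl conjugates }\omega\text{ of }\omega_\alpha .
\end{equation}
They form a bounded polyhedron containing $0$. Let $D$ be the set of their conjugates in $G$. It is stable under $\Aut(\kb/k)$, because $\rv$ is fixed by automorphisms of the Dynkin diagram. As in Lemma~\ref{unique}, only finitely many piecewise linear functions are involved, so $m(W,\cdot)$ attains a maximum $m$ on $D$. Take the problem given by $W$, $m$ and $D$. It is defined over $k$.

Write an optimal cocharacter as $g\lambda g^{-1}$, with $\lambda$ dominant in $T$. Then $\rv-\lambda$ is a non-negative combination of simple coroots. Let $I$ be the set of $\alpha\in\Delta$ for which the coefficient of $\alpha^\vee$ is zero, that is, $\la\omega_\alpha,\lambda\ra=\la\omega_\alpha,\rv\ra$. Distinct simple roots pair non-positively, so $\la\alpha,\rv-\lambda\ra\leq0$ for $\alpha\in I$. Thus
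\[
\la\alpha,\lambda\ra\geq1\qquad\text{for }\alpha\in I .
\]
If $\pm\psi$ is a weight of $V$ and $\psi^+$ is the dominant conjugate of $\psi$, then $\la\psi,\lambda\ra\leq\la\psi^+,\lambda\ra\leq\la\psi^+,\rv\ra\leq h/2$. So $\la\delta,\lambda\ra\leq h$ for every difference $\delta$ of weights. Lemma~\ref{key} with $e=0$ now shows that $p^{e_\alpha}\leq h$, and hence $e_\alpha\leq a$, for all $\alpha\in I$.

Let $Q$ be the intersection of the $gP_\alpha g^{-1}$ for $\alpha\in I$, with $Q=G$ if $I$ is empty. It is defined over $k_s^{1/p^a}$. It is determined by the conjugacy class of optimal cocharacters and the subgroup $P$, so it is stable under $\Aut(\kb/k)$ and descends to $k^{1/p^a}$. With Theorem~\ref{general}, this proves (a) for the cocharacter $g\lambda g^{-1}$.

The statement (b) is geometric, so we may replace $W$ by $g^{-1}W$ and assume that $g=1$. Let $L'$ be the intersection of $L(\lambda)$ with the derived group of $G$. It is connected and reductive, and $L(\lambda)=ZL'$. The $\omega_\alpha$ with $\alpha\in I$ are characters of $L(\lambda)$.

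If $\omega\neq\omega_\alpha$ is a Weyl conjugate of $\omega_\alpha$, then $\omega_\alpha-\omega$ is a non-negative combination of simple roots in which $\alpha$ appears. It follows that the only inequalities \eqref{D} which are equalities at $\lambda$ are those with $\omega=\omega_\alpha$ and $\alpha\in I$. Let $\mu$ be a one-parameter subgroup of $L'$ with $\la\omega_\alpha,\mu\ra\leq0$ for all $\alpha\in I$. Conjugating $\mu$ into $T$ by an element of $L(\lambda)$, we see that $\lambda+\epsilon\mu\in D$ for small $\epsilon>0$. By \eqref{perturb} and the maximality of $m$, we have $m(w^0,\mu)\leq0$.

Let $L'$ act on $(\bigwedge^dV)_m\times\mathbb A^I$, acting on the coordinate $s_\alpha$ of $\mathbb A^I$ through $\omega_\alpha^{-1}$. We have just shown that no one-parameter subgroup takes the point $(w^0,1,\dots,1)$ to a limit in $S=\{0\}\times\mathbb A^I$. A closed invariant set which meets the closure of an orbit always contains such a limit \cite[Theorem 1.4]{K}. So $S$ is disjoint from the closure of the orbit of this point. Invariants of a reductive group separate disjoint closed invariant sets, in any characteristic \cite[Appendix to Chapter 1]{MFK}. Hence some invariant vanishes on $S$ and not at $(w^0,1,\dots,1)$.

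Decompose this invariant according to its degree in each factor and its weight under $Z$. One of the pieces is an invariant $f(x)\prod s_\alpha^{n_\alpha}$, where $f$ is homogeneous of positive degree, is an eigenvector for $Z$, and does not vanish at $w^0$. Then $f(lx)=\chi(l)f(x)$ for a character $\chi$ of $L(\lambda)$ which agrees with $\sum_{\alpha\in I}n_\alpha\omega_\alpha$ on $L'$. Such a character extends to a dominant character of $Q$.
\end{proof}

Now let $X$ be a smooth polarized projective variety over an algebraically closed field $k_0$ of characteristic $p$, and let $G$ and $V$ be defined over $k_0$. As in \cite{RR}, bundles and reductions need only be defined outside a closed subset of codimension at least two. A reduction $E_Q$ of a $G$-bundle $E$ to a standard parabolic subgroup $Q$, and a character $\chi$ of $Q$, give a line bundle $E_Q(\chi)$. Its degree extends linearly to rational characters. The bundle $E$ is \emph{semistable} if $\deg E_Q(\chi)\leq0$ whenever $\chi$ is dominant and trivial on $Z$. We write $\mu$ for the slope of a sheaf, and $\mu_{\max}$ for the largest slope of a non-zero subsheaf.

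Let $K$ be the function field of $X$, and $X_e$ the normalization of $X$ in $K^{1/p^e}$. As a scheme $X_e$ is a copy of $X$, and its projection to $X$ is $F^e$. Degrees on $X_e$ are computed through this identification, so that $F^*$ multiplies them by $p$.

\begin{theorem}\label{bundles}
Let $E$ be a $G$-bundle on $X$, and let $V$ have height less than $p^{a+1}$.

(a) For every non-zero subsheaf $\mathcal W$ of $E(V)$, there are a reduction $E_Q$ of $F^{a*}E$ and a dominant rational character $\eta$ of $Q$, lying in the convex hull of the weights of $V$, such that $p^a\mu(\mathcal W)\leq\deg E_Q(\eta)$.

(b) If $Z$ acts on $V$ by scalars and $F^{a*}E$ is semistable, then $E(V)$ is semistable.

(c) If $E_1,\dots,E_l$ are vector bundles with $\sum(\operatorname{rank}E_i-1)<p^{a+1}$, then
\[
\mu_{\max}(E_1\otimes\dots\otimes E_l)\leq p^{-a}\sum_i\mu_{\max}(F^{a*}E_i).
\]
In particular, the tensor product is semistable if every $F^{a*}E_i$ is.
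\end{theorem}

\begin{proof}
The argument for (a) is that of \cite{RR}, with Lemma~\ref{polytope} in place of Kempf's theorem. Let $d$ be the rank of $\mathcal W$. Apply the lemma, over $K$, to the automorphism group of the generic fibre of $E$, acting on the generic fibre of $E(V)$, and to the generic fibre $W$ of $\mathcal W$. Trivialize $E$ over $\bar K$ in such a way that $\lambda$ becomes a dominant cocharacter of a fixed maximal torus of $G$. Then $P=P(\lambda)$ and $Q$ become standard parabolic subgroups.

By (a) of the lemma we obtain a point of $E/Q$ over $K^{1/p^a}$, and a compatible point of $E/P$ over $K^{1/p^e}$ for some $e\geq a$. As these fibrations are projective, the points extend to a reduction $E_Q$ of $F^{a*}E$ and a reduction $E_P$ of $F^{e*}E$. We have $E_P(\chi)=F^{(e-a)*}E_Q(\chi)$.

Let $n$ be the degree of $f$. The polynomials of degree $n$ which transform by $\chi$ form a vector space defined over $k_0$, so we may take $f$ defined over $k_0$. Composed with the projection, it gives a $P$-equivariant polynomial map from $(\bigwedge^dV)_{\geq m}$ to the line $\chi$. The line bundle $\mathcal L=F^{e*}\det\mathcal W$ maps into the subbundle $E_P((\bigwedge^dV)_{\geq m})$, because it does so at the generic point. Thus $f$ defines a homomorphism $\mathcal L^{\otimes n}\to E_P(\chi)$. It is not zero, since $f(w^0)\neq0$. Comparing degrees,
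\[
n\,p^e\deg\mathcal W\leq p^{e-a}\deg E_Q(\chi).
\]
Any monomial of $f$ expresses $\chi$ as a sum of $nd$ weights of $V$. So $\eta=\chi/nd$ proves (a).

In (b), let $\eta_0$ be the rational character $\det V/\dim V$ of $G$. All the weights of $V$ agree on $Z$, so $\eta-\eta_0$ is dominant and trivial on $Z$. Hence
\[
p^a\mu(\mathcal W)\leq\deg E_Q(\eta)\leq\deg E_Q(\eta_0)=p^a\mu(E(V)).
\]

For (c), take $G=\prod\GL_{r_i}$, where $r_i$ is the rank of $E_i$, and let $V$ be the tensor product of the standard representations. Its height is $\sum(r_i-1)$. The reduction $E_Q$ is a flag in each $F^{a*}E_i$. The $i$-th component of $\eta$ is a non-increasing sequence of non-negative numbers with sum $1$, constant on the blocks of the flag. Its degree is therefore a convex combination of the slopes of the members of the flag, and is at most $\mu_{\max}(F^{a*}E_i)$.
\end{proof}

The bound on the height in (b) cannot be raised, for any $p$ or $a$. Gieseker \cite{Gi} constructed, on a suitable curve, bundles $E_0,E_1,\dots$ of rank two with $F^*E_{i+1}\cong E_i$ and $E_0$ not semistable. They are semistable for large $i$, because the degree of instability is multiplied by at least $p$ at each pull-back. If $E_j$ is the last one which is not, put $E=E_{j+a+1}$. Then $F^{a*}E$ is semistable. But the $p^{a+1}$-th Frobenius twist of the standard representation of $\GL_2$ has height $p^{a+1}$, and the associated bundle is $F^{(a+1)*}E=E_j$.

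\end{document}
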